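\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sa}{{\mathcal A}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cp}{{\mathbb C}\mathrm{P}}
\newcommand{\hp}{{\mathbb H}\mathrm{P}}
\newcommand{\cayley}{\mathbf{Ca}\mathrm{P}^2}
\newcommand{\thom}[1]{Th(#1)}

\title{A short proof of the splitting result for the free loop
space of spheres and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a 1-connected space whose mod two cohomology is a truncated
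polynomial algebra on one generator. B\"okstedt and Ottosen determined
$H^*(\Lambda X;\FF_2)$ as an algebra over the Steenrod algebra. For
spheres and projective spaces they deduced a splitting in terms of Thom
spaces of multiples of the tangent bundle. We give a short proof of both
theorems. One polynomial identity lifts the total Steenrod square to the
periodic resolution of $H^*X$, and the formula which results is Thom's
formula for the square of a Thom class.
\end{abstract}

\section{Introduction}

The subject of this paper is the cohomology of the free loop space
$\Lambda X$, where $X$ is 1-connected and
$H^*(X;\FF_2)=\FF_2[x]/(x^{n+1})$ with $n\geq 1$ and $|x|=m\geq 2$.
The main examples are the manifolds
\[
M=S^m,\quad \cp^n,\quad \hp^n,\quad \cayley .
\]
Let $\tau$ be the tangent bundle of $M$, let $C_q(M)$ be the cofiber of
the inclusion of Thom spaces
$s_q:\thom{q\tau}\to\thom{(q+1)\tau}$, and put
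\[
CT(M)=M_+\vee\bigvee_{q\geq 0}\Sigma^{(m-2)(q+1)}C_q(M).
\]
B\"okstedt and Ottosen \cite[Theorem 6.4]{BO1} proved that
$(\Lambda M)_+$ and $CT(M)$ have the same integral homology and the same
mod two cohomology as modules over the Steenrod algebra, and that they
are stably equivalent when $M$ is a sphere. This rests on their
computation of $H^*(\Lambda X;\FF_2)$ for general $X$
\cite[Theorem 5.3]{BO1}. We reprove the two results in full, as Theorem
\ref{splitting} and Theorem \ref{cohomology}.

There are two earlier routes to the Steenrod action. The one in
\cite{BO1} goes through non abelian derived functors, homotopy operations
and calculations with shuffles, with separate arguments for $n$ odd, for
even $n\geq 4$, for $n=2$ and for spheres. The one in \cite{BO2} splits
the suspension spectrum of $\Lambda M$ for the projective spaces. It uses
Morse theory, Bott--Samelson manifolds and representations of the
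isotropy groups, and it does not apply to a general $X$. There is also a
general cochain level theory of the operations, see \cite{NT}. Three
points account for the brevity of the present proof.

First, we use the ordinary Eilenberg--Moore spectral sequence, which
collapses for reasons of degree. This step is not new. The spectral
sequence was applied to free loop spaces by Smith \cite{S2}. The closest
earlier work is that of Kuribayashi and Yamaguchi \cite{KY}, who used it
to find the algebra $H^*(\Lambda X;\FF_p)$ and who solved extension
problems by means of Steenrod operations, as we shall do. See also
\cite{Me} for $\cp^n$ with arbitrary coefficients. The collapse holds
over $\ZZ$ too, so we do not need Ziller's tables \cite{Z} of the
integral homology.

Secondly, we never compute an individual operation $\Sq^i$ on the
$E_2$-term. As in the classical treatment of Wu classes, we forget the
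grading and regard the total square as a ring endomorphism. Its action on
$\Tor$ is then an instance of functoriality, and may be computed from any
resolution. On the periodic resolution this takes a few lines
(Proposition \ref{square}). This is the main simplification. It takes the
place of Sections 3 and 4 and the appendix of \cite{BO1}.

Thirdly, the answer comes in a form where the Thom spaces are visible.
The complex which computes $\Tor$ has the Euler class of $\tau$ as its
differential, and its total square is twisted by the Stiefel--Whitney
classes of the bundles $q\tau$. So one exact sequence (Lemma \ref{thom})
makes the comparison for all $M$.

\begin{remark}
We use no result from \cite{BO1} or \cite{BO2}, no earlier computation
for a free loop space, and no restriction on $m$ from the Hopf invariant
one theorem. Beyond textbook material, the only input is Theorem
\ref{EM}, which lists general properties of the Eilenberg--Moore spectral
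sequence. We do not reprove the stable splitting of \cite{BO2} for
projective spaces, which is not asserted in \cite{BO1}.
\end{remark}

\noindent{\bf Notation:} Coefficients are $\FF_2$ when none are shown.
The mod two Steenrod algebra is $\sa$, and $\Sq=\sum_i\Sq^i$ is the total
square. Since $H^tX=0$ for $m<t<2m$, we have $\Sq x=x+x^2$. We put
\[
N=m(n+1)-2,\qquad e=(n+1)x^n,\qquad w=(1+x)^{n+1}.
\]
Note that $N\geq nm$. The divided power algebra $\Gamma[\omega]$ has
basis $\gamma_0=1,\gamma_1,\dots$ with
$\gamma_p\gamma_q=\binom{p+q}{p}\gamma_{p+q}$, and $\Lambda(u)$ is an
exterior algebra. Our $u$ is the class $\mathbf{d}x$ of \cite{BO1}. The
letter $M$ always denotes one of the manifolds above, and $\chi$ its
Euler characteristic. Thus $\chi=n+1$ if $m$ is even, and $\chi=0$ for
the odd spheres.

\section{Results via a periodic resolution}
\label{resolution}

In this section $k$ is $\FF_2$ or $\ZZ$. If $k=\ZZ$ we assume that $X=M$
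and that $m$ is even. In both cases $A=H^*(X;k)=k[x]/(x^{n+1})$. Put
$R=A\otimes A$ and
\[
T_s=\Tor_s^R(A,A),\qquad T=\bigoplus_{s\geq 0}T_s .
\]
An element of $T_s$ of internal degree $t$ is given the degree $t-s$.

The space $\Lambda X$ is the pullback of the fibration $X^I\to X\times X$
along the diagonal. The base is 1-connected and has cohomology of finite
type, so the general theory of such pullbacks gives the following. See
\cite{EM}, \cite{GM} for the first part and \cite{R}, \cite{S1} for the
second.

\begin{theorem}[Eilenberg--Moore, Rector, Smith]
\label{EM}
1) There is a spectral sequence of algebras with $E_2=T$, in which $d_r$
lowers $s$ by $r$ and raises the degree by one. Its $E_\infty$-term is
the graded algebra associated to a multiplicative filtration
$0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ of
$H^*(\Lambda X;k)$, which is exhaustive and finite in each degree. The
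edge map from $T_0=A$ onto $F_0$ is induced by the evaluation
$\ev:\Lambda X\to X$.

2) For $k=\FF_2$ the $F_s$ are $\sa$-submodules, and the spectral sequence
converges as a spectral sequence of $\sa$-modules. The action on $T_s$ is
induced by the Cartan formula on the terms
$A\otimes R^{\otimes s}\otimes A$ of the bar complex.
\end{theorem}

Write $R=A[z]/(z^{n+1})$, where $x=x\otimes 1$ and $z=1\otimes x$. Put
$D=\sum_{i=0}^n x^iz^{n-i}$. In the polynomial ring $A[z]$ we have
\begin{equation}
\label{factor}
(z-x)D=z^{n+1}.
\end{equation}
Consider the differential graded algebra (cf.\ Tate \cite{T})
\[
P=R\otimes\Lambda(u)\otimes\Gamma[\omega],\qquad
\partial u=z-x,\qquad \partial\gamma_{q+1}=Du\gamma_q ,
\]
with $P_{2q}=R\gamma_q$ and $P_{2q+1}=Ru\gamma_q$. As a complex it is
\[
\cdots\xrightarrow{\ D\ }R\xrightarrow{z-x}R\xrightarrow{\ D\ }R
\xrightarrow{z-x}R .
\]
Both factors in (\ref{factor}) are monic, so they can be cancelled in
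$A[z]$. Hence each generates the annihilator of the other in $R$, and $P$
is a free resolution of $A=R/(z-x)$.

We obtain $A\otimes_RP$ by setting $z=x$. So the algebra $T$ is the
homology of $A\otimes\Lambda(u)\otimes\Gamma[\omega]$ with $\partial u=0$
and $\partial\gamma_{q+1}=eu\gamma_q$. That is, for $q\geq 0$,
\begin{equation}
\label{columns}
T_0=A,\qquad T_{2q+1}=(A/eA)\,u\gamma_q,\qquad
T_{2q+2}=\Ann_A(e)\,\gamma_{q+1}.
\end{equation}
The degrees are $|u|=m-1$ and $|\gamma_q|=qN$.

\begin{proposition}
\label{collapse}
The spectral sequence collapses, so $F_s/F_{s-1}=T_s$. Moreover
\begin{equation}
\label{bounds}
\begin{aligned}
F_{2q}&=0\quad\text{in degrees}>qN+nm,\\
F_{2q-1}&=0\quad\text{in degrees}>qN+1.
\end{aligned}
\end{equation}
For $k=\ZZ$ we have $H^*(\Lambda M;\ZZ)\cong T$ as graded groups. The
torsion consists of one copy of $\ZZ/(n+1)$ in each degree $qN+1$,
$q\geq 1$.
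\end{proposition}

\begin{proof}
Put $l_{2q}=qN$ and $l_{2q+1}=qN+m-1$. Then $T_s$ lies in the degrees from
$l_s$ to $l_s+nm$. The sequence $l_s$ is strictly increasing, and
$l_{s-2}+nm\leq l_{s-2}+N=l_s$. So for $r\geq 2$ the column $T_{s-r}$ is
zero in degrees above $l_s$, and no differential can leave $T_s$. It
follows that $F_s$ is zero above degree $l_s+nm$, which is
(\ref{bounds}).

Let $k=\ZZ$. By (\ref{columns}) the only torsion in $T$ is a copy of
$\ZZ/(n+1)$ in the top degree $l_s+nm=qN+1$ of each column $s=2q-1$. In
this degree $F_{s-1}$ is zero. So in every degree the extension
$F_{s-1}\to F_s\to T_s$ has either free quotient or zero kernel, and it
splits.
\end{proof}

\section{The action of the total square}

In this section and the next, $k=\FF_2$.

\begin{proposition}
\label{square}
For a class $fu^\epsilon\gamma_q$ in $T$, with $f\in A$ and
$\epsilon\in\{0,1\}$, one has
\[
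\Sq(fu^\epsilon\gamma_q)=\Sq(f)\,w^q\,u^\epsilon\gamma_q .
\]
\end{proposition}

\begin{proof}
Let $\phi$ be the ring endomorphism of $A[z]$ with $\phi(x)=x+x^2$ and
$\phi(z)=z+z^2$. It induces the total square on $R$. Call an additive map
$\Phi$ of $R$-modules semilinear if $\Phi(ry)=\phi(r)\Phi(y)$. By the
Cartan formula, the total square on the bar resolution of the $R$-module
$A$ is $\Sq\otimes\dots\otimes\Sq$. This is a semilinear chain map which
lifts $\Sq:A\to A$. By the comparison theorem for resolutions, applied to
the underlying ungraded modules, such a lift is unique up to semilinear
homotopy. So the total square on $T$ is induced by the map
$\Sq\otimes\Phi$ on $A\otimes_RP$, where $\Phi:P\to P$ is any semilinear
chain map which lifts $\Sq$.

Put $v=1+x+z$ and $g=(1+z)^{n+1}$. In $A[z]$ we have
\begin{equation}
\label{identity}
\phi(z-x)=v\,(z-x),\qquad v\,\phi(D)=g\,D .
\end{equation}
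The first equation is immediate. For the second, apply $\phi$ to
(\ref{factor}) to get $(z-x)v\phi(D)=gz^{n+1}=(z-x)gD$, and cancel $z-x$.
Now define
\[
\Phi(r\gamma_q)=\phi(r)\,g^q\gamma_q,\qquad
\Phi(ru\gamma_q)=\phi(r)\,vg^q\,u\gamma_q .
\]
The two equations (\ref{identity}) give $\Phi\partial=\partial\Phi$ on
$u\gamma_q$ and on $\gamma_{q+1}$ respectively. Setting $z=x$ turns $v$
into $1$ and $g$ into $w$.
\end{proof}

\section{The cohomology of the free loop space}

We now pass from $T$ to $H^*(\Lambda X)$. The only operation which the
filtration hides turns out to be a Bockstein. To find it we use a
standard fact \cite[Section 3.E]{H} about a space $Y$ with finitely
generated homology groups:
\begin{itemize}
\item[(B)] The rank of $\Sq^1:H^t(Y)\to H^{t+1}(Y)$ is the number of
summands $\ZZ/2$ in the primary decomposition of $H^{t+1}(Y;\ZZ)$.
\end{itemize}

\begin{theorem}
\label{cohomology}
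Let $X$ be 1-connected with $H^*X=\FF_2[x]/(x^{n+1})$, where $n\geq 1$
and $|x|=m$.

1) If $n$ is even, $H^*(\Lambda X)$ is the sum of $\FF_2\cdot 1$ and the
free $\FF_2[x]/(x^n)$-module on classes $a_q$, $b_q$, $q\geq 0$, where
$|a_q|=qN+m-1$, $|b_q|=qN+m$ and $b_0=x$. The products are
\[
a_pa_q=0,\qquad a_pb_q=\binom{p+q}{p}xa_{p+q},\qquad
b_pb_q=\binom{p+q}{p}xb_{p+q}.
\]
The operation $\Sq^t$ is zero unless $m$ divides $t$, and
\begin{align*}
\Sq^{mi}(x^ja_q)&=\binom{q(n+1)+j}{i}x^{i+j}a_q,\\
\Sq^{mi}(x^jb_q)&=\binom{q(n+1)+j+1}{i}x^{i+j}b_q.
\end{align*}

2) If $n$ is odd, then
$H^*(\Lambda X)\cong\FF_2[x]/(x^{n+1})\otimes\Lambda(u)\otimes
\Gamma[\omega]$ as an algebra, where $|u|=m-1$ and $|\gamma_q|=qN$, and
\[
\Sq^{mi}(x^ju^\epsilon\gamma_q)=
\binom{q(n+1)+j}{i}x^{i+j}u^\epsilon\gamma_q .
\]
If $m$ does not divide $t$, then $\Sq^t$ is zero on these monomials,
except that $\Sq^1\gamma_q=c_qx^nu\gamma_{q-1}$ for $q\geq 1$, with
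constants $c_q\in\FF_2$.

3) If $n$ is odd and $X=M$, then $c_q=\chi/2$ mod $2$ for all $q\geq 1$.
Thus $c_q=1$ precisely for the even spheres and for $\cp^n$, $\hp^n$ with
$n\equiv 1$ mod $4$.
\end{theorem}

\begin{proof}
We begin with two observations which hold for all $n$. Representatives of
classes in $T$ are always taken to be homogeneous.

Let $u\in F_1$ represent $u\in T_1$. By Proposition \ref{square},
$\Sq u-u$ lies in $F_0=\ev^*H^*X$. Restriction to the constant loops is
injective on $F_0$, and it kills $u$ since $H^{m-1}X=0$. Hence
\begin{equation}
\label{u}
\Sq u=u,\qquad u^2=\Sq^{m-1}u=0 .
\end{equation}

Next let $y\in F_{2q}$ represent a class $x^j\gamma_q\in T_{2q}$. By
Proposition \ref{square},
\begin{equation}
\label{y}
\Sq y=(1+x)^jw^q\,y+y' ,
\end{equation}
where $y'\in F_{2q-1}$ has components only in degrees above $qN+mj$. By
(\ref{bounds}) we have $y'=0$ if $j>0$, and $y'$ is homogeneous of degree
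$qN+1$ if $j=0$.

\medskip
\emph{Assume that $n$ is odd.} Then $e=0$ and
$T=A\otimes\Lambda(u)\otimes\Gamma[\omega]$. This is the exterior algebra
over $A$ on $u,\gamma_1,\gamma_2,\gamma_4,\dots$. Let $y$ represent
$\gamma_q$, $q\geq 1$. Since $w^q$ is a polynomial in $x^2$, it has no
terms above degree $(n-1)m$, which is less than $qN$. Also $qN\geq 2$. So
(\ref{y}) gives $y^2=\Sq^{qN}y=0$. Together with (\ref{u}), this shows
that any choice of representatives for the exterior generators extends to
a map of $A$-algebras $T\to H^*(\Lambda X)$. The map sends each monomial
to a representative of itself, so it is an isomorphism.

The part of $F_{2q-1}$ of degree $qN+1$ is spanned by $x^nu\gamma_{q-1}$,
since $F_{2q-2}$ is zero there. Hence (\ref{y}) reads
\[
\Sq\gamma_q=w^q\gamma_q+c_qx^nu\gamma_{q-1}.
\]
The last term is annihilated by both $x$ and $u$, so 2) follows from
(\ref{u}) and the Cartan formula.

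By 2), $c_q$ is the rank of $\Sq^1$ on $H^{qN}(\Lambda X)$. The torsion of
$H^{qN+1}(\Lambda M;\ZZ)$ is $\ZZ/\chi$ for $m$ even, by Proposition
\ref{collapse}, and zero for $m$ odd, by Proposition \ref{sphere}. So 3)
follows from (B).

\medskip
\emph{Assume that $n$ is even.} Then $m$ is even, since otherwise
$x^2=\Sq^1\Sq^{m-1}x=0$. We have $e=x^n$ and $\Ann_A(e)=xA$. Let $a_q$ and
$b_q$ represent $u\gamma_q$ and $x\gamma_q$, with $a_0=u$ and $b_0=x$. By
(\ref{columns}), the classes $1$, $x^ja_q$, $x^jb_q$ with $0\leq j<n$ form
a basis. The degree $qN+m(j+1)$ of $x^jb_q$ is even and lies in the
interval $(qN,(q+1)N]$, and the degree of $x^ja_q$ is one less. So the
basis elements have distinct degrees. The classes $x^na_q$ and $x^nb_q$
lie in $F_{2q}$, and they vanish by (\ref{bounds}).

Since $n\geq 2$, the classes $xa_{p+q}$ and $xb_{p+q}$ belong to the
basis. By degree, $a_pb_q$ and $b_pb_q$ are scalar multiples of them, and
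the product in $T$ shows that the scalars are $\binom{p+q}{p}$. In
particular $xa_q=ub_q$. Again by degree, $a_pa_q$ is either $0$ or
$b_{p+q}$, and $\Sq^1a_q$ is either $0$ or $b_q$. Multiplication by $x$
distinguishes these possibilities. By (\ref{u}) and (\ref{y}), $\Sq^1$
kills $x$, $u$ and $b_q$, so
\[
xa_pa_q=ub_pa_q=\binom{p+q}{p}u^2b_{p+q}=0,\qquad
x\Sq^1a_q=\Sq^1(ub_q)=0 .
\]
Thus $a_pa_q=0$ and $\Sq^1a_q=0$.

The derivation $\Sq^1$ now vanishes on all algebra generators, so all the
odd squares $\Sq^{2i+1}=\Sq^1\Sq^{2i}$ are zero. Therefore
$\Sq a_q-w^qa_q$ has components only in odd degrees above $qN$. By
Proposition \ref{square} it lies in $F_{2q}$. But the odd part of $F_{2q}$
is spanned by the $x^ja_p$ with $p<q$, whose degrees are below $qN$. So
$\Sq a_q=w^qa_q$. Finally $\Sq b_q=(1+x)w^qb_q$ by (\ref{y}), and the
Cartan formula gives 1).
\end{proof}

\section{A comparison with Thom spaces}

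We need two facts about the tangent bundle of $M$, see
\cite[\S 11]{MS}. Its Euler class is $\chi x^n$, for the orientation given
by $x^n$, and its total Stiefel--Whitney class is $w=(1+x)^{n+1}$.

The reduced cohomology of $\thom{q\tau}$ is free over that of $M$ on the
Thom class $U_q$, which has degree $qnm$. The Thom class of a Whitney sum
is the product of the Thom classes, and the zero section pulls a Thom
class back to the Euler class. So for a cohomology class $f$ on $M$,
\begin{equation}
\label{euler}
s_q^*(fU_{q+1})=\chi x^nfU_q,\qquad \Sq(fU_q)=\Sq(f)\,w^q\,U_q .
\end{equation}
The first formula holds over $\ZZ$ and over $\FF_2$. The second is Thom's
formula, over $\FF_2$. Write $V_q=\Sigma^{(m-2)(q+1)}C_q(M)$.

\begin{lemma}
\label{thom}
Let $X=M$ and let $k$ be as in Section \ref{resolution}. For $q\geq 0$
there is an exact sequence of graded groups
\[
0\to T_{2q+1}\to\widetilde H^*(V_q;k)\to T_{2q+2}\to 0 .
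\]
For $k=\FF_2$ it is a sequence of $\sa$-modules.
\end{lemma}

\begin{proof}
We have $\chi x^n=e$ in $A$. By (\ref{euler}), the cofiber sequence of
$s_q$ gives a short exact sequence
\[
0\to (A/eA)\,U_q\xrightarrow{\ \delta\ }\widetilde H^*(C_q(M);k)
\to\Ann_A(e)\,U_{q+1}\to 0 .
\]
After $(m-2)(q+1)$ suspensions, $\delta U_q$ has degree $qN+m-1$ and
$U_{q+1}$ has degree $(q+1)N$. Rename them $u\gamma_q$ and
$\gamma_{q+1}$. Then the outer terms are those of (\ref{columns}), and
Thom's formula becomes the formula of Proposition \ref{square}.
\end{proof}

\begin{theorem}
\label{splitting}
Let $M$ be $\cp^n$ or $\hp^n$ with $n\geq 1$, the Cayley plane $\cayley$,
or $S^m$ with $m\geq 2$. The spectra $\Sigma^\infty(\Lambda M)_+$ and
$\Sigma^\infty CT(M)$ have isomorphic integral homology groups, and their
mod two cohomology groups are isomorphic as $\sa$-modules. If $M=S^m$ the
two spectra are homotopy equivalent.
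\end{theorem}

\begin{proof}
\emph{Spheres.} Let $K_j(d)$ be the cofiber of the self map of degree $d$
of the stable sphere $S^{j(m-1)}$. Since $\tau$ is stably trivial, $s_q$
is stably a map
\[
S^{qm}\vee S^{(q+1)m}\to S^{(q+1)m}\vee S^{(q+2)m}.
\]
Three of its four components are null for reasons of dimension. The
fourth has degree $\pm\chi$ by (\ref{euler}). Hence
\[
\Sigma^\infty V_q\simeq
S^{(2q+1)(m-1)}\vee K_{2q+2}(\chi)\vee S^{(2q+3)(m-1)+1}.
\]
Also $\Sigma^\infty M_+\simeq S^0\vee S^{(m-1)+1}$. For each odd $j$ we
collect the spheres $S^{j(m-1)}$ and $S^{j(m-1)+1}$ into $K_j(0)$. The
result is the wedge in Proposition \ref{sphere}.

\emph{Integral homology.} The odd spheres have just been treated, so let
$m$ be even and $k=\ZZ$. The sequence of Lemma \ref{thom} splits since
$T_{2q+2}$ is free. With Proposition \ref{collapse} this gives
\[
\widetilde H^*(CT(M);\ZZ)\cong T\cong H^*(\Lambda M;\ZZ).
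\]
Both spaces are of finite type, so their homology groups agree by
universal coefficients.

\emph{Mod two cohomology.} Theorem \ref{cohomology} says that
$H^*(\Lambda M)$ is $T$ with the action of Proposition \ref{square},
modified for $n$ odd by the terms
$\Sq^1\gamma_q=c_qx^nu\gamma_{q-1}$. We claim that
$\widetilde H^*(CT(M))$ has the same description with some constants
$c_q'$.

The degrees in $T_{2q+1}$ have the form $(q+1)N+1-mi$, and those in
$T_{2q+2}$ have the form $(q+1)N+mi$, with $i\geq 0$. No degree occurs in
both, so the sequence of Lemma \ref{thom} splits uniquely as a sequence of
graded vector spaces. The only way in which an operation of positive
degree can lead from $T_{2q+2}$ to $T_{2q+1}$ is
$\Sq^1\gamma_{q+1}=c'_{q+1}x^nu\gamma_q$. The class $\gamma_{q+1}$ lies in
$T_{2q+2}$ only for $n$ odd. This proves the claim.

Finally, $c_q$ and $c_q'$ are the ranks of $\Sq^1$ in degree $qN$ for two
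spaces with isomorphic integral cohomology. They are equal by (B).
\end{proof}

\section{Appendix: A cofiber sequence for spheres}

This section is independent of the preceding ones. Its result is a known
consequence of the stable splitting of the free loop space of a suspension
\cite{CC}, \cite{BM}, and is derived in that way in \cite{BO1}. We give a
direct proof. It is the stable analogue of the usual computation of the
Hochschild homology of a tensor algebra \cite[\S 3.1]{L}. As above,
$K_j(d)$ is the cofiber of the degree $d$ map on $S^{j(m-1)}$.

\begin{proposition}
\label{sphere}
For $m\geq 2$ and $\chi=1+(-1)^m$ there is an equivalence
\[
\Sigma^\infty(\Lambda S^m)_+\simeq S^0\vee
\bigvee_{j\geq 1\text{ odd}}K_j(0)\vee
\bigvee_{j\geq 2\text{ even}}K_j(\chi).
\]
\end{proposition}

\begin{proof}
Let $Y=S^{m-1}$ be the equator, $p_\pm$ the poles, and $\mu_y$ the
meridian from $p_+$ to $p_-$ through $y\in Y$. Since $\ev$ is a fibration,
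$\Lambda S^m$ is the homotopy pushout of its parts over the two closed
hemispheres along $\ev^{-1}(Y)$. Conjugation by meridian arcs identifies
these two parts, up to homotopy, with the loop spaces at $p_+$ and $p_-$.

Let $G$ be the space of paths from $p_-$ to $p_+$. Send
$(y,h)\in Y\times G$ to the closed path $\mu_yh$, with its starting point
moved to $y$. This is a map $Y\times G\to\ev^{-1}(Y)$ over $Y$. It is an
equivalence on each fiber, hence an equivalence. The two maps of the
pushout become $(y,h)\mapsto\mu_yh$ and $(y,h)\mapsto h\mu_y$.

Collapsing one meridian is an equivalence from $S^m$ to the reduced
suspension $\Sigma Y$. It identifies $G$ and both loop spaces with
$\Omega\Sigma Y$, and $\mu$ with the canonical map
$\iota:Y\to\Omega\Sigma Y$. So $\Lambda S^m$ is the homotopy pushout of
\[
\Omega\Sigma Y\xleftarrow{\ \lambda\ }Y\times\Omega\Sigma Y
\xrightarrow{\ \rho\ }\Omega\Sigma Y,\qquad
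\lambda(y,h)=\iota(y)h,\quad\rho(y,h)=h\iota(y).
\]

Let $E$ be the ring spectrum $\Sigma^\infty(\Omega\Sigma Y)_+$. Use the
base point of $Y$ to write $\Sigma^\infty Y_+\simeq S^0\vee S^{m-1}$. The
components of $\iota$ are then the unit of $E$ and a class
$a\in\pi_{m-1}E$. By the Bott--Samelson theorem \cite{BS}, the Pontryagin
ring $H_*(\Omega\Sigma Y;\ZZ)$ is polynomial on the Hurewicz image of $a$.
So the powers $a^j$ define an equivalence
$\bigvee_{j\geq 0}S^{j(m-1)}\to E$.

We have
$\Sigma^\infty(Y\times\Omega\Sigma Y)_+\simeq E\vee(S^{m-1}\wedge E)$, and
both $\lambda$ and $\rho$ are the identity on the first summand. We cancel
this summand in the Mayer--Vietoris cofiber sequence of the pushout, and
are left with
\[
S^{m-1}\wedge E\xrightarrow{\lambda-\rho}E\longrightarrow
\Sigma^\infty(\Lambda S^m)_+ .
\]
On the summand $S^{m-1}\wedge S^{(j-1)(m-1)}$, $j\geq 1$, the map
$\lambda$ is $a^j$, and $\rho$ is $a^j$ preceded by the interchange of the
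two spheres. So $\lambda-\rho$ maps this summand to the summand
$S^{j(m-1)}$ of $E$ with degree $1-(-1)^{(j-1)(m-1)}$. This number is $0$
for $j$ odd and $\chi$ for $j$ even.
\end{proof}

\end{document}
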